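\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\J#1#2#3{\left\{#1,#2,#3\right\}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Local triple derivations and unitaries]{Local triple derivations on unital C$^*$-algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burgos, Fern\'andez-Polo, Garc\'es and Peralta showed that bounded local triple derivations on unital C$^*$-algebras are triple derivations. We obtain their theorem from two coefficients of one power series. The proof uses the local hypothesis only at unitaries. A short further argument removes the boundedness assumption, and both arguments apply to unital JB$^*$-algebras.
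\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

R. Kadison \cite{Kad90} called a linear map a \emph{local derivation} if it agrees at each point with some derivation, which may vary with the point. He showed in 1990 that a continuous local derivation from a von Neumann algebra into a dual bimodule is a derivation. B.E. Johnson \cite{John01} later reached the same conclusion for all C$^*$-algebras and all Banach bimodules, without assuming continuity.\smallskip

The question has a ternary counterpart. A C$^*$-algebra $B$ carries the triple product $\J abc=\frac12(ab^*c+cb^*a)$, which makes it a JB$^*$-triple in the sense of W. Kaup \cite{Ka}. A (complex) linear map $\delta:B\to B$ is a \emph{triple derivation} if
$$\delta\J abc=\J{\delta(a)}bc+\J a{\delta(b)}c+\J ab{\delta(c)}\qquad(a,b,c\in B).$$
A linear map $T:B\to B$ is a \emph{local triple derivation} if every $a\in B$ admits a triple derivation $\delta_a$ with $T(a)=\delta_a(a)$. M. Mackey \cite[Theorem 5.11]{Mack} proved that bounded local triple derivations on JBW$^*$-triples, and so on von Neumann algebras, are triple derivations. M. Burgos, F.J. Fern\'andez-Polo, J.J. Garc\'es and A.M. Peralta \cite[Theorem 10]{BFGP} proved this for all unital C$^*$-algebras, and their theorem is the subject of this note.\smallskip

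The proof in \cite{BFGP} passes through Goldstein's theorem on orthogonal forms, range projections in the bidual, a characterisation of generalised derivations due to Li and Pan, Johnson's theorem on Jordan derivations, and the Russo--Dye theorem. Burgos, Fern\'andez-Polo and Peralta \cite{BFP} then extended the result to all JB$^*$-triples, by means of compact tripotents in the bidual, and showed that continuity is automatic. Burgos, J.C. Cabello and Peralta \cite{BCP} adapted that method to weak-local triple derivations. One can also argue through isometries. T.J. Barton and Y. Friedman \cite{BarFri} proved that triple derivations are dissipative. Hence so are $T$ and $-T$, the maps $e^{tT}$ are surjective isometries, and these preserve the triple product by Kadison's isometry theorem \cite{Kad51}. This last route is brief, but the work is done by the two theorems it quotes.\smallskip

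Our proof uses none of these results. If $T$ is a local triple derivation, then $u^*T(u)$ is skew-adjoint for every unitary $u$. We reduce to $T(1)=0$, take $u=e^{ith}$ and expand in powers of $t$. The coefficient of $t$ shows that $T$ preserves the involution, and the coefficient of $t^2$ shows that $T$ is a Jordan derivation. The whole proof consists of Lemma \ref{l unitary} and Theorem \ref{t main}, and needs nothing beyond the exponential series. The rest of the note contains two supplements: automatic continuity, at the end of Section 2, and unital JB$^*$-algebras, in Section 3. The method needs a unit, so it does not recover the non-unital results of \cite{BFP}.\smallskip

The ingredients have precedents. The identity at unitaries and the reduction to $T(1)=0$ both occur in \cite{BFGP}. There the identity serves to show that $T$ preserves the involution, once the Leibniz rule has been obtained by the tools listed above (see the proof of \cite[Lemma 9]{BFGP}). The closest work in method is that of A.B.A. Essaleh and Peralta \cite[Theorem 2.3 and Proposition 2.4]{EssPe}, on maps which obey the ternary Leibniz rule whenever $\J abc=1$. They differentiate twice along $\J{e^{ith}}1{e^{-ith}}=1$ and once along $\J{e^{ith}}{e^{ith}}1=1$. The first of these relates the values of the map at different points, which a local hypothesis does not directly allow. For maps known to preserve the involution, a similar passage from unitaries to squares appears, in the form of inequalities, in the work of D.E. Evans and H. Hanche-Olsen \cite{EvHO} on positive semigroups. What we add is the observation that the one-point identity at unitaries already contains the whole theorem.

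\section{Local triple derivations and unitaries in C$^*$-algebras}

In this section $B$ is a unital C$^*$-algebra, $B_{sa}$ is its self-adjoint part, and $a\circ b=\frac12(ab+ba)$. Multiplying out gives
\begin{equation}\label{eq triple}
\J abc=(a\circ b^*)\circ c+(c\circ b^*)\circ a-(a\circ c)\circ b^*.
\end{equation}

\begin{lemma}\label{l unitary}
If $\delta$ is a triple derivation on $B$ and $u\in B$ is unitary, then $u^*\delta(u)$ is skew-adjoint.
\end{lemma}

\begin{proof}
Applying $\delta$ to $u=\J uuu$ gives $\delta(u)=2\delta(u)+u\delta(u)^*u$. Multiplying on the left by $u^*$, we get $u^*\delta(u)+\delta(u)^*u=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 10]{BFGP}}]\label{t main}
If $T$ is a bounded local triple derivation on a unital C$^*$-algebra $B$, then $T$ is a triple derivation.
\end{theorem}

\begin{proof}
By Lemma \ref{l unitary}, $u^*T(u)$ is skew-adjoint for every unitary $u$. In particular $k=T(1)$ is skew-adjoint, so
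$$(ka)b^*c+a(kb)^*c+ab^*(kc)=k\,ab^*c\qquad(a,b,c\in B),$$
and $x\mapsto kx$ is a triple derivation. It therefore suffices to treat the map $D(x)=T(x)-kx$. We have $D(1)=0$, and $u^*D(u)=u^*T(u)-u^*ku$ is skew-adjoint for every unitary $u$.\smallskip

Let $h\in B_{sa}$ and $t\in\mathbb R$. Since $D$ is bounded, as $t\to0$,
\begin{align*}
e^{-ith}D(e^{ith})&=\bigl(1-ith+O(t^2)\bigr)\bigl(itD(h)-\tfrac12t^2D(h^2)+O(t^3)\bigr)\\
&=t\,iD(h)+t^2\bigl(hD(h)-\tfrac12D(h^2)\bigr)+O(t^3).
\end{align*}
The left side is skew-adjoint for all $t$, hence so are the coefficients of $t$ and $t^2$. The first coefficient shows that $D$ maps $B_{sa}$ into $B_{sa}$. Thus $D(h)$ and $D(h^2)$ are self-adjoint, and adding the second coefficient to its adjoint gives
\begin{equation}\label{eq square}
D(h^2)=hD(h)+D(h)h=2\,h\circ D(h).
\end{equation}
Taking $h=a+b$ in \eqref{eq square}, with $a,b\in B_{sa}$, and extending by linearity, we obtain
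$$D(a\circ b)=D(a)\circ b+a\circ D(b),\qquad D(a^*)=D(a)^*\qquad(a,b\in B).$$
Applied to each term of \eqref{eq triple}, these two rules show that $D$ is a triple derivation.
\end{proof}

\begin{remark}
The same proof applies to bounded local triple derivations $A\to B$, where $A$ is a C$^*$-subalgebra containing the unit of $B$. It also gives the decomposition
$$T(x)=\bigl(D(x)+\tfrac12(kx-xk)\bigr)+\tfrac12\bigl(\J k1x-\J1kx\bigr)$$
into a Jordan derivation and an inner triple derivation, as in \cite{BFGP}. Bounded Jordan derivations on C$^*$-algebras are associative derivations \cite[Theorem 6.3]{John96}, so the first summand is one, but Theorem \ref{t main} does not depend on this fact.
\end{remark}

We turn to continuity, which is assumed in \cite{BFGP} and shown to be automatic in \cite[Theorem 2.8]{BFP}. It, too, follows from the behaviour of $T$ at unitaries. The last paragraph of the next proof adapts the standard argument for the closability of dissipative operators (cf. \cite[Proposition 3.1.15]{BraRo}).

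\begin{proposition}\label{p continuity}
Let $D:B\to B$ be a linear map with $D(1)=0$. Suppose that
\begin{equation}\label{eq states}
\re\varphi(D(u))=0
\end{equation}
for every state $\varphi$ and every unitary $u$ with $\varphi(u)=1$. Then $D$ is bounded.
\end{proposition}

\begin{proof}
We claim that $\varphi(D(h))=0$ whenever $h\in B_{sa}$ and $\varphi$ is a state with $|\varphi(h)|=\|h\|$. We may assume that $\varphi(h)=\|h\|=1$. Then $x=\frac12(1-h)$ satisfies $0\le x\le1$ and $\varphi(x)=0$, so $\varphi(f(x))=f(0)$ for all $f\in C[0,1]$. Hence \eqref{eq states} applies to the four unitaries
\begin{equation}\label{eq four}
(1-x^2)^{1/2}\pm ix,\qquad 1-x\pm i(2x-x^2)^{1/2}.
\end{equation}
The difference of the first two gives $\im\varphi(D(x))=0$, and the sum of the last two gives $\re\varphi(D(x))=0$. As $D(h)=-2D(x)$, the claim follows.\smallskip

Suppose now that $h_n\to0$ in $B_{sa}$ and $D(h_n)\to y$. Let $b$ be either the real or the imaginary part of $y$, and let $\varepsilon>0$. Choose states $\varphi_n$ with $|\varphi_n(h_n+\varepsilon b)|=\|h_n+\varepsilon b\|$. Then $|\varphi_n(b)|\to\|b\|$, and the claim gives $\varphi_n(D(h_n))=-\varepsilon\varphi_n(D(b))$. Therefore
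$$\|b\|\le\liminf_n|\varphi_n(y)|=\liminf_n|\varphi_n(D(h_n))|\le\varepsilon\|D(b)\|.$$
Since $\varepsilon$ is arbitrary, $b=0$, and so $y=0$. By the closed graph theorem $D$ is bounded on $B_{sa}$, and hence on $B$.
\end{proof}

\begin{corollary}\label{c equivalences}
For a linear map $T:B\to B$, not assumed bounded, the following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $T$ is a triple derivation;
\item $T$ is a local triple derivation;
\item at each unitary, $T$ agrees with some triple derivation;
\item $u^*T(u)$ is skew-adjoint for every unitary $u\in B$.
\end{enumerate}
Each of these conditions implies that $T$ is bounded.
\end{corollary}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are trivial, and (c)$\Rightarrow$(d) is Lemma \ref{l unitary}. Assume (d). Then $D(x)=T(x)-T(1)x$ also satisfies (d), and $D(1)=0$. If $\varphi$ is a state and $u$ is a unitary with $\varphi(u)=1$, then $\varphi((u-1)^*(u-1))=0$. The Cauchy--Schwarz inequality gives $\varphi(D(u))=\varphi(u^*D(u))$, which is purely imaginary. By Proposition \ref{p continuity}, $D$ and $T$ are bounded. The proof of Theorem \ref{t main} used only boundedness and (d), so (a) follows.
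\end{proof}

\section{Local triple derivations and unitaries in JB$^*$-algebras}

Let $J$ be a unital JB$^*$-algebra, with the triple product defined by \eqref{eq triple}, and write $U_a(y)=2a\circ(a\circ y)-a^2\circ y$, so that $\J aya=U_a(y^*)$. We use the following basic facts (see \cite[Chapters 1--3]{HOS} and \cite{BKU}).
\begin{enumerate}[{\rm (i)}]
\item For $h\in J_{sa}$, the closed subalgebra generated by $1$ and $h$ is a commutative C$^*$-algebra, and the operators $y\mapsto a\circ y$ on $J$, with $a$ in this subalgebra, commute with each other.
\item Each $h\in J_{sa}$ admits a state $\varphi$ with $|\varphi(h)|=\|h\|$. For every state $\varphi$, the sesquilinear form $\varphi(x\circ y^*)$ is positive semidefinite.
\item For $a,b\in J$, the map $x\mapsto\J abx-\J bax$ is a triple derivation.
\end{enumerate}
Let $\mathcal U$ be the set of elements $f(h)$, where $h\in J_{sa}$ and $f$ is a continuous function of modulus one on the spectrum of $h$. The next result contains \cite[Theorem 15]{BFGP}.

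\begin{theorem}\label{t Jordan}
Let $T:J\to J$ be a linear map which agrees with some triple derivation at each $u\in\mathcal U$. Then $T$ is a bounded triple derivation.
\end{theorem}

\begin{proof}
By (i) and \eqref{eq triple}, $\J uuy=y$ for $u\in\mathcal U$ and $y\in J$. As in Lemma \ref{l unitary}, every triple derivation $\delta$ therefore satisfies $\delta(u)+U_u(\delta(u)^*)=0$. Taking $u=1$, we see that $k=T(1)$ is skew-adjoint. By (iii), the map $x\mapsto k\circ x=\frac12(\J k1x-\J1kx)$ is a triple derivation. Thus $D(x)=T(x)-k\circ x$ satisfies $D(1)=0$ and
\begin{equation}\label{eq Jordan unitary}
D(u)+U_u(D(u)^*)=0\qquad(u\in\mathcal U).
\end{equation}

Let $\varphi$ be a state and let $u\in\mathcal U$ satisfy $\varphi(u)=1$. Then $\varphi$ vanishes at $(u-1)\circ(u-1)^*$, so $\varphi(u\circ y)=\varphi(y)$ for all $y$, by the Cauchy--Schwarz inequality. In particular $\varphi(u^2)=1$, and the same argument applies to $u^2\in\mathcal U$. Hence $\varphi(U_u(y))=\varphi(y)$, and \eqref{eq Jordan unitary} gives \eqref{eq states}. The unitaries \eqref{eq four} lie in $\mathcal U$, so by (i) and (ii) the proof of Proposition \ref{p continuity} applies unchanged, and $D$ is bounded.\smallskip

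Finally, let $h\in J_{sa}$ and $u=e^{ith}$. Since $U_u(y)=y+2it\,h\circ y+O(t^2\|y\|)$, equation \eqref{eq Jordan unitary} becomes
$$it\bigl(D(h)-D(h)^*\bigr)+t^2\bigl(2h\circ D(h)^*-\tfrac12D(h^2)-\tfrac12D(h^2)^*\bigr)+O(t^3)=0.$$
So $D$ maps $J_{sa}$ into itself and $D(h^2)=2h\circ D(h)$. As at the end of the proof of Theorem \ref{t main}, it follows that $D$, and with it $T$, is a triple derivation.
\end{proof}

\end{document}
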